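\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\LD}{\mathrm{LD}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\side}{side}

\title{Nearly optimal distance labeling schemes for median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A distance labeling scheme assigns binary strings to the vertices of a graph so that the distance between two vertices can be recovered from their two strings alone. Chepoi, Labourel, and Ratel obtained labels of $O(\log^3 n)$ bits for cube-free median graphs on $n$ vertices and asked whether polylogarithmic labels exist for all median graphs. We show that median graphs of dimension $d$ have labels of $O(\log^2 n\cdot\log (2d))$ bits. This gives the optimal size $\Theta(\log^2 n)$ for cube-free median graphs and for every fixed dimension, and size $O(\log^2 n\log\log n)$ for all median graphs. We also show that $\Omega(\log^2 n\cdot\sqrt{\log (2d)})$ bits are necessary. Thus the $O(\log^2 n)$ bound for trees does not extend to all median graphs.
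\end{abstract}

\maketitle

\section{Introduction}

A labeling scheme distributes the description of a network among its nodes. Each node receives a short label, and a query about two nodes must be answered from their labels, with no access to the network. For distance queries, the benchmark is the class of trees, where $\Theta(\log^2 n)$ bits per vertex are necessary and sufficient \cite{Peleg,GPPR}. It is natural to ask how far beyond trees this bound remains valid.

Median graphs, in which every three vertices have a unique common vertex on shortest paths between their pairs, generalize trees, grids, and hypercubes. They are also the 1-skeletons of CAT(0) cube complexes and the domains of event structures \cite{BC}. The \emph{dimension} of a median graph is the largest dimension of a hypercube that it contains. Chepoi, Labourel, and Ratel \cite{CLR} designed labels of $O(\log^3 n)$ bits in dimension two, that is, for \emph{cube-free} median graphs. They asked whether polylogarithmic labels exist for all median graphs or in constant dimension \cite[Question~1]{CLR}, or at least under constant hyperbolicity \cite[Question~2]{CLR}. We answer both questions affirmatively.

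Here is the idea of the scheme. After fixing a root, distance queries amount to counting the halfspaces that avoid the root and contain two given vertices. We partition these halfspaces into chains so that every vertex is involved in only $O(d\log n)$ chains. Storing a position in each of them already gives $O(d\log^2 n)$ bits. To do better, a vertex stores only a few low-order bits of each position. The rest of the count is delegated to a sparse sample of the halfspaces, which behaves like a median graph of half the dimension. After $O(\log(2d))$ stages nothing is left. The difficulty is that the decoder must still compare two positions in a chain without knowing them. We show that a chain of one stage follows the chains of the next stage so closely that a few more bits suffice for this comparison. The resulting theorem is the following; all logarithms are in base $2$.

\begin{theorem}\label{thm:upper}
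Median graphs with $n$ vertices and dimension at most $d$, where $1\le d\le\log n$, admit a distance labeling scheme with labels of $O(\log^2 n\cdot\log (2d))$ bits. The labels are constructed deterministically in polynomial time, and a query is answered in time polynomial in $\log n$.
\end{theorem}

One might expect the factor $\log(2d)$ to be an artifact, and $O(\log^2 n)$ bits to suffice in all dimensions. This is false.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $1\le d\le\log n$, every distance labeling scheme for median graphs with $n$ vertices and dimension at most $d$ uses a label of at least $c\log^2 n\cdot\sqrt{\log (2d)}$ bits.
\end{theorem}

Since the dimension never exceeds $\log n$, we obtain:

\begin{corollary}
The optimal label size is $\Theta(\log^2 n)$ for cube-free median graphs. More generally, median graphs of dimension at most $d(n)$ have labels of $O(\log^2 n)$ bits if and only if $d(n)$ is bounded. For the class of all median graphs, the optimal size is between $\Omega(\log^2 n\sqrt{\log\log n})$ and $O(\log^2 n\log\log n)$.
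\end{corollary}

Constant hyperbolicity implies constant dimension \cite{CLR}, so the optimal size in that case is also $\Theta(\log^2 n)$. In unbounded dimension, a factor $\sqrt{\log (2d)}$ remains between our bounds. Our improvement concerns the size of labels and the class of graphs: we do not retain the $O(n\log n)$ construction time and constant query time given in \cite{CLR} for the cube-free case.

\section{Preliminaries}

\subsection{Basic notions}

Graphs $G=(V,E)$ are finite, simple, and connected. We write $d_G(u,v)$ for the distance and $I(u,v)$ for the set of vertices on shortest $(u,v)$-paths. The graph is \emph{median} if $|I(x,y)\cap I(y,z)\cap I(z,x)|=1$ for all $x,y,z\in V$. A set $X\subseteq V$ is \emph{convex} if $I(u,v)\subseteq X$ for all $u,v\in X$. A \emph{halfspace} is a nonempty convex set with nonempty convex complement. For an edge $xy$, let $W(x,y)=\{v: d_G(v,x)<d_G(v,y)\}$. We use three classical properties of median graphs; see \cite{Mulder,BC} or \cite[Section~4]{CLR}.
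\begin{enumerate}[(M1)]
\item The halfspaces are exactly the sets $W(x,y)$. The distance $d_G(u,v)$ is the number of pairs of complementary halfspaces separating $u$ from $v$.
\item For every nonempty convex set $X$ and vertex $v$, there is a vertex of $X$, the \emph{gate} of $v$ in $X$, that lies in $I(v,x)$ for all $x\in X$.
\item For any vertices $x$ and $r$, the vertex $x$ and its neighbors in $I(x,r)$ lie in a common hypercube. So the number of these neighbors is at most the dimension.
\end{enumerate}
We also use Dilworth's theorem \cite{Dilworth}: a finite poset whose antichains have size at most $w$ can be partitioned into at most $w$ chains. Such a partition can be found in polynomial time. For a function $\mu:V\to\mathbb R$ we write $\mu(X)=\sum_{v\in X}\mu(v)$.

\subsection{Distance labeling schemes}

A scheme for a class of graphs consists of an encoder and a decoder. The encoder sees a graph $G$ of the class and gives each vertex $u$ a binary string $\LD(u)$. The decoder receives $\LD(u)$ and $\LD(v)$ and returns $d_G(u,v)$. Our lower bound puts no computational restriction on either, and allows the decoder to know $n$ and $d$.

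\section{Related work}

\subsection{Distance labeling schemes}

Peleg \cite{Peleg} gave labels of $O(\log^2 n)$ bits for trees, and Gavoille, Peleg, P\'erennes, and Raz \cite{GPPR} proved that $\Omega(\log^2 n)$ bits are needed. The optimal size is $(\frac14+o(1))\log^2 n$ \cite{AGHP,FGNW}. The scheme of \cite{AGHP} uses heavy paths \cite{ST}, and our chains play the same role. The entropy inequality of Section~\ref{sec:entropy} adapts the doubling argument of \cite{GPPR}. The distances to which we apply it are dominance sums, whose labeling was studied in \cite{AGMW} for unit-Monge matrices.

\subsection{Median graphs and cross-free families}

To our knowledge, the $O(\log^3 n)$ bound of \cite{CLR} was the best one for cube-free median graphs, and no polylogarithmic bound was known in dimension three. Labels of $O(\log^2 n)$ bits were known for subclasses such as squaregraphs and partial double trees; see \cite[Section~3.2]{CLR}. Berg\'e, Ducoffe, and Habib \cite{BDH} gave a distance oracle for all median graphs with $O(\log^3 n)$ bits per vertex. As they point out, it is not a labeling scheme, since a query may read the labels of other vertices.

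Lemma~\ref{lem:crossing} below is a form of the known bijection between vertices and families of pairwise crossing splits \cite{BCDK,BDH}. Dilworth's theorem has been used to embed intervals of median graphs into grids \cite{BCGNW}. Lemma~\ref{lem:chains} combines Lomonosov's count of cross-free families, in the dyadic form used by Kupavskii, Pach, and Tomon \cite{KPT}, with iterative reweighting as in \cite{CW}. Naming children in order of decreasing size is standard in tree routing \cite{TZ}, and Lemma~\ref{lem:weights} is in the spirit of fractional cascading \cite{CG}. The lower bound uses the standard median graph of a system of splits; see \cite{BC}. Its geometric part bounds the weight of increasing sequences in a multiscale planar point set, a deterministic relative of the percolation problems in \cite{GGN}.

\section{Chains of halfspaces in median graphs}\label{sec:chains}

In this section and the next, $G$ is a median graph with $n\ge4$ vertices and dimension at most $d$, where $1\le d\le\log n$. Fix a root $r$, and let $\cF$ be the family of halfspaces not containing $r$. By (M1),
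\begin{equation}\label{eq:dist}
d_G(u,v)=d_G(u,r)+d_G(v,r)-2\,|\{A\in\cF: u,v\in A\}|.
\end{equation}

\subsection{Crossing families}

Call $\cA\subseteq\cF$ a \emph{crossing family} if its members have a common vertex and are pairwise incomparable under inclusion. The \emph{width} of $\cE\subseteq\cF$ is the largest size of a crossing family contained in $\cE$.

\begin{lemma}\label{lem:crossing}
Every crossing family has the form $\cA_x=\{W(x,y): xy\in E,\ y\in I(x,r)\}$ for some vertex $x$. Hence there are at most $n$ crossing families, and $\cF$ has width at most $d$.
\end{lemma}

\begin{proof}
Let $\cA$ be a crossing family, and let $x$ be the gate of $r$ in the convex set $X=\bigcap\cA$. A neighbor $y\in I(x,r)$ of $x$ is not in $X$, so some member of $\cA$ contains $x$ but not $y$. By (M1), this member is $W(x,y)$. Thus $\cA_x\subseteq\cA$.

Conversely, let $A\in\cA$, let $z$ be the gate of $x$ in $V\setminus A$, and let $y$ be a neighbor of $x$ in $I(x,z)$. Then $y\in I(x,v)$ for every $v\notin A$. This gives $W(x,y)\subseteq A$ and, taking $v=r$, also $W(x,y)\in\cA_x\subseteq\cA$. By incomparability, $A=W(x,y)$. The bound on the width follows from (M3).
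\end{proof}

\subsection{Partition into chains}

We list the members of a chain $C\subseteq\cF$ as $A_1\supsetneq\dots\supsetneq A_p$, and put $\tp(C)=A_1$. The chain is \emph{active} for a vertex $u$ if $u\in\tp(C)$. In that case the \emph{position} $a_C(u)$ is the number of members of $C$ containing $u$.

\begin{lemma}\label{lem:chains}
A family $\cE\subseteq\cF$ of width $w\ge1$ can be partitioned, in polynomial time, into chains of which at most $12w\log n$ are active for any vertex.
\end{lemma}

\begin{proof}
Start with weights $\omega(v)=1$. We remove chains from $\cE$ in phases $j=0,1,\dots$, maintaining that at the start of phase $j$,
\[
\omega(V)\le 2^jn\qquad\text{and}\qquad \omega(A)\ge4^j\ \text{ for every remaining } A.
\]
During phase $j$, call a remaining set \emph{light} if its current weight is less than $4^{j+1}$. An antichain in $\cE$ covers each vertex at most $w$ times. So at the start of the phase, an antichain of light sets has at most $w2^jn/4^j=wn/2^j$ members. Partition the light sets into at most $wn/2^j$ chains, and process these one at a time. From the current chain, take the subchain $C$ of sets that are still light. If $C$ is nonempty, output it, remove it from $\cE$, and multiply the weight of each vertex of $\tp(C)$ by $1+\frac1{4w}$.

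Each such step increases $\omega(V)$ by less than $4^j/w$, so the whole phase increases it by at most $2^jn$. Weights never decrease, so no light set remains at the end of the phase. This proves the invariant for $j+1$.

Phase $j$ is needed only if $4^j\le2^jn$. Thus the final total weight is at most $2n^2\le n^3$. A vertex with $b$ active chains has final weight $(1+\frac1{4w})^b\ge2^{b/(4w)}$, whence $b\le12w\log n$.
\end{proof}

For such a partition of $\cF$, the count in \eqref{eq:dist} is the sum of $\min\{a_C(u),a_C(v)\}$ over the chains active for both vertices. This already gives labels of $O(d\log^2 n)$ bits.

\subsection{Thinning the chains}

To \emph{thin} a partition into chains by a factor $m$, we choose an offset $o_C\in\{1,\dots,m\}$ for each chain $C$, and \emph{mark} the members $A_j$ of $C$ with $j\equiv o_C\pmod m$.

\begin{lemma}\label{lem:thin}
For any partition of $\cE\subseteq\cF$ into chains and any integer $m\ge2$, the offsets can be chosen so that the marked sets form a family of width at most $\log n/\log m$. They can be found in time polynomial in $n$ and $m$.
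\end{lemma}

\begin{proof}
Let $b=\lfloor\log n/\log m\rfloor+1$, so that $m^b>n$. Choose the offsets independently and uniformly. The members of a crossing family lie in different chains, so a crossing family of size $b$ in $\cE$ is entirely marked with probability $m^{-b}$. By Lemma~\ref{lem:crossing}, the expected number of such marked families is at most $nm^{-b}<1$. The same lemma lists the families, so the method of conditional expectations finds offsets for which there is none.
\end{proof}

\section{Distance labeling scheme for median graphs}\label{sec:scheme}

\subsection{The stages}

Put
\[
q=\lceil(\log n)/d\rceil,\qquad k=\lfloor\log d\rfloor+2,\qquad m_i=2^{q2^i}\quad(0\le i<k).
\]
Let $\cF_0=\cF$. At \emph{stage} $i<k$, let $\cC_i$ be the partition of $\cF_i$ given by Lemma~\ref{lem:chains} (empty if $\cF_i$ is empty). Thin it by the factor $m_i$ as in Lemma~\ref{lem:thin}, and let $\cF_{i+1}$ be the family of marked sets. Chains of different stages are regarded as different objects.

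Let $w_i$ be the width of $\cF_i$. Then $w_0\le d$ and $w_{i+1}\le\log n/(q2^i)\le d/2^i$. In particular $w_k<1$, so $\cF_k$ is empty; we put $\cC_k=\varnothing$. Since $dq\le2\log n$, we also have
\begin{equation}\label{eq:stages}
\sum_{i<k}w_i\le4d,\qquad w_i\log m_i\le4\log n,\qquad m_i\le n^4\qquad(i<k).
\end{equation}
Over all stages, at most $\ell:=\lceil48d\log n\rceil$ chains are active for any vertex. Note that $\log\ell=O(\log\log n)$.

Let $c_i(u,v)=|\{A\in\cF_i:u,v\in A\}|$. For a chain $C\in\cC_i$ with members $A_1,\dots,A_p$ and for $1\le a\le p$, define the \emph{remainder}
\[
\rho_C(a)=a-m_i\cdot|\{j\le a: A_j\text{ is marked}\}|.
\]
Then $|\rho_C(a)|<m_i$. The members of $C$ containing both $u$ and $v$ form an initial segment, so summing over chains gives
\begin{equation}\label{eq:rec}
c_i(u,v)=m_i\,c_{i+1}(u,v)+\sum_C\rho_C\bigl(\min\{a_C(u),a_C(v)\}\bigr),
\end{equation}
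where $C$ ranges over the chains of $\cC_i$ active for both $u$ and $v$.

The remainders are cheap to store. To use \eqref{eq:rec}, the decoder must also recognize the common active chains and, in each of them, decide which position is smaller. We provide \emph{names} for the first task and \emph{keys} for the second.

\subsection{Names of chains}

Arrange the chains of $\cC_i$ in a tree, with an extra root whose top is defined to be $V$. The \emph{parent} of $C$ is a node whose top strictly contains $\tp(C)$ and has the smallest cardinality subject to this. Order the children of each node by nonincreasing cardinality of their tops. The \emph{rank} $j(C)\ge1$ of $C$ is its place in this order, and its \emph{name} is the sequence of ranks on the path from the root to $C$.

If $C$ is active for $u$, then its parent is the root or is active for $u$. Hence the names of all chains active for $u$ are determined by their ranks and by pointers to their parents within the list of active chains.

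\begin{lemma}\label{lem:names}
For every vertex $u$, the sum of $\log j(C)$ over the chains $C\in\cC_i$ active for $u$ is $O(w_i\log n\log\ell)$.
\end{lemma}

\begin{proof}
Let $\pi(C)$ be the cardinality of the top of the parent of $C$. The first $j(C)$ children of this parent have tops of cardinality at least $|\tp(C)|$. These tops lie in the top of the parent and cover each vertex at most $\ell$ times. Thus
\[
\log j(C)\le\log\ell+\log\pi(C)-\log|\tp(C)|.
\]
The terms $\log\ell$ sum to at most $12w_i\log n\log\ell$.

For a real $s\in[0,\log n)$, consider the active chains of $\cC_i$ with $\log|\tp(C)|\le s<\log\pi(C)$. Their tops form a crossing family: they contain $u$, and $\tp(C)\subsetneq\tp(C')$ would imply $\pi(C)\le|\tp(C')|\le2^s$. So there are at most $w_i$ such chains. Integrating over $s$ shows that the differences $\log\pi(C)-\log|\tp(C)|$ sum to at most $w_i\log n$.
\end{proof}

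\subsection{Ears and keys}

Let $C\in\cC_i$ have members $A_1\supsetneq\dots\supsetneq A_p$, and put $A_{p+1}=\varnothing$. The nonempty sets $X_j=A_j\setminus A_{j+1}$, $1\le j\le p$, are the \emph{slices} of $C$. Thus $u\in X_j$ if and only if $a_C(u)=j$.

An \emph{ear of $C$ on} $D\in\cC_{i+1}$ is a pair of indices $x<y$ such that $A_x,A_y\in D$ and no $A_j$ with $x<j<y$ belongs to $D$. We add the \emph{trivial ear} $(1,p+1)$. An ear $(x,y)$ has \emph{length} $y-x$ and \emph{support} $A_x\setminus A_y$, and it \emph{covers} the slices $X_j$ with $x\le j<y$. Assign each slice to a shortest ear covering it.

\begin{lemma}\label{lem:ears}
Each slice of $C\in\cC_i$ is covered by at most $\ell+1$ ears of $C$, and at most $(\ell+1)m_i$ slices are assigned to each ear.
\end{lemma}

\begin{proof}
A chain $D\in\cC_{i+1}$ sharing a member with $C$ is active for every vertex of $A_p$. So there are at most $\ell$ such chains. Each provides at most one ear covering a given slice, which proves the first assertion.

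Fix an ear $(x,y)$. It covers at most $m_i$ slices $X_j$ with $j<x+m_i$. Suppose that $X_j$ is assigned to it and $j\ge x+m_i$. Let $x'\le j$ be the largest marked index not exceeding $j$; then $x'>j-m_i\ge x$. Let $D\in\cC_{i+1}$ contain $A_{x'}$. Suppose that a member of $C\cap D$ has index in $(x',y]$, and let $y'$ be the least such index. It is marked, so $y'>j$. Then $(x',y')$ is a shorter ear covering $X_j$, a contradiction.

Hence $x'$ is the largest index not exceeding $y$ of a member of $C\cap D$, and is determined by $D$. This leaves at most $\ell$ possibilities for $x'$, and at most $m_i$ possibilities for $j$ given $x'$.
\end{proof}

For a slice $X$, let $Y_X$ be the support of the ear to which it is assigned. Slices of different chains are regarded as different objects. Put $N_i=2(\ell+1)^3m_i$. We next weight the vertices so that no slice is much lighter than its ear.

\begin{lemma}\label{lem:weights}
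One can compute in polynomial time a function $\mu:V\to[1,\infty)$ with $\mu(V)\le2n$ such that $\mu(Y_X)\le N_i\,\mu(X)$ for every slice $X$ of every stage $i$.
\end{lemma}

\begin{proof}
Choose a vertex $z_X$ in each slice $X$, and let $i(X)$ be the stage of $X$. Define a nonnegative linear operator $T$ on $\mathbb R^V$ by
\[
(T\nu)(z)=\sum_{X:\,z_X=z}\frac{\nu(Y_X)}{N_{i(X)}}.
\]
A vertex $u$ lies in the support of an ear of $C$ only if $C$ is active for $u$ and the ear covers the slice containing $u$. By Lemma~\ref{lem:ears}, $u$ therefore lies in the supports of at most $\ell(\ell+1)$ ears. For each of them, the sum of $1/N_{i(X)}$ over the slices assigned to it is at most $1/(2(\ell+1)^2)$. Consequently $\|T\nu\|_1\le\frac12\|\nu\|_1$.

Let $\mu=\sum_{j\ge0}T^j\mathbf 1$. It is the unique solution of the rational linear system $\mu=\mathbf1+T\mu$, and it satisfies $\mu\ge1$ and $\mu(V)\le2n$. Finally, $\mu(X)\ge\mu(z_X)\ge\mu(Y_X)/N_{i(X)}$.
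\end{proof}

For a vertex $u$ in the slice $X_j$ of $C$, define its \emph{exponent} and its \emph{key} by
\[
e_C(u)=\lfloor\log\mu(X_j)\rfloor,\qquad \kappa_C(u)=2^{e_C(u)}\bigl\lfloor\mu(A_j)/2^{e_C(u)}\bigr\rfloor.
\]
Both depend only on $C$ and $j$. We have $0\le e_C(u)\le\log(2n)$ and
\begin{equation}\label{eq:key}
\mu(A_{j+1})<\kappa_C(u)\le\mu(A_j).
\end{equation}
Thus $a_C(u)\le a_C(v)$ if and only if $\kappa_C(u)\ge\kappa_C(v)$. A key may have about $\log n$ bits, but it is close to a key of the next stage.

\begin{lemma}\label{lem:keys}
Let $C\in\cC_i$ be active for $u$, and consider the ear assigned to the slice of $C$ containing $u$. If it is an ear on $D\in\cC_{i+1}$, then $D$ is active for $u$; put $\kappa^*=\kappa_D(u)$. If it is trivial, put $\kappa^*=0$. Then, with $e=e_C(u)$, the integer
\[
\tau_C(u)=\kappa_C(u)/2^e-\lfloor\kappa^*/2^e\rfloor
\]
satisfies $|\tau_C(u)|\le2N_i+1$.
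\end{lemma}

\begin{proof}
Let $X$ be the slice and $(x,y)$ the ear. By \eqref{eq:key}, $\kappa_C(u)$ lies in $J=[\mu(A_y),\mu(A_x)]$. If the ear is trivial, then $0\in J$. Otherwise $A_x,A_y\in D$ and $u\in A_x\setminus A_y$. So $D$ is active for $u$, and the slice $B\setminus B'$ of $D$ containing $u$ satisfies $A_y\subseteq B'\subsetneq B\subseteq A_x$. By \eqref{eq:key} for $D$, again $\kappa^*\in J$. Therefore
\[
|\kappa_C(u)-\kappa^*|\le\mu(Y_X)\le N_i\,\mu(X)<2^{e+1}N_i.\qedhere
\]
\end{proof}

\subsection{Encoding}

The label $\LD(u)$ contains $n$, $d$, and $d_G(u,r)$. For each stage, it also contains a list with one record for each chain $C$ of that stage that is active for $u$. The record has three parts:
\begin{enumerate}[(1)]
\item the rank $j(C)$, and a pointer to the record of the parent of $C$ (null for the root);
\item the integers $e_C(u)$ and $\tau_C(u)$, and a pointer to the record of the chain $D$ of Lemma~\ref{lem:keys} (null for the trivial ear);
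\item the remainder $\rho_C(a_C(u))$.
\end{enumerate}
All pointers refer to records of $\LD(u)$. Integers, including the lengths of the lists, are written in a self-delimiting code using $O(\log(2+|x|))$ bits for $x$.

\subsection{Distance queries}

Given $\LD(u)$ and $\LD(v)$, the decoder first expands each label separately. Part (1) gives the names of all active chains. Part (2) gives their keys, in the order $i=k-1,\dots,0$, through
\[
\kappa_C(u)=2^{e_C(u)}\bigl(\tau_C(u)+\lfloor\kappa^*/2^{e_C(u)}\rfloor\bigr).
\]
Starting from $c_k(u,v)=0$, the decoder then evaluates \eqref{eq:rec} for $i=k-1,\dots,0$. For every name of stage $i$ occurring in both labels, it uses the remainder of the vertex with the larger key. If the keys are equal, so are the remainders. It returns $d_G(u,r)+d_G(v,r)-2c_0(u,v)$.

\subsection{Size, complexity, and correctness}

Correctness follows from \eqref{eq:dist}, \eqref{eq:rec}, and \eqref{eq:key}. The construction takes polynomial time by Lemmas~\ref{lem:chains}, \ref{lem:thin}, and \ref{lem:weights}, since $m_i\le n^4$. The decoder performs polylogarithmically many operations on integers of $O(\log n)$ bits.

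At stage $i$, a label has at most $12w_i\log n$ records. Apart from its rank, each takes $O(\log\log n+\log m_i)$ bits, by Lemma~\ref{lem:keys}. The ranks are bounded by Lemma~\ref{lem:names}. By \eqref{eq:stages}, the total size is
\[
O\Bigl(\log n+\sum_{i<k}w_i\log n\,(\log\log n+\log m_i)\Bigr)=O\bigl(d\log n\log\log n+k\log^2n\bigr).
\]
If $d\le\sqrt{\log n}$, then $d\log\log n=O(\log n)$. Otherwise $\log\log n\le2\log d$, so $d\log\log n\le2\log n\log d$. As $k=O(\log(2d))$, this proves Theorem~\ref{thm:upper}.

\section{Lower bound for median graphs}\label{sec:lower}

The main step towards Theorem~\ref{thm:lower} is the following statement.

\begin{proposition}\label{prop:lower}
Let $t\ge1$ be an integer, $R=4^t$, and $h\ge R^2$ an integer. Suppose that the median graphs with at most $2^{1075h}$ vertices and dimension at most $3R$ have a distance labeling scheme with labels of at most $L$ bits. Then $L+1\ge h^2\sqrt t/32$.
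\end{proposition}

The graphs are built from intervals $[a,b)$ of integers, which we view as points $(a,b)$ of the plane. We hide random numbers in the multiplicities of these intervals, at $t$ different scales. The number of vertices is governed by increasing sequences of points. We arrange that such a sequence collects the weight of only $O(\sqrt t)$ scales, whereas the labels must pay for all $t$.

\subsection{Separated cells}

Put $\gamma=1/(16\sqrt t)$. A \emph{level} is an integer $i$ with $t<i\le2t$. The grid $\Gamma_i=2^{-i}\mathbb Z^2\cap[0,1]^2$ divides the unit square into $4^i$ \emph{cells of level $i$}. For points $p,p'$ whose coordinates differ in absolute value by $x$ and $y$, let
\[
\delta(p,p')=\bigl(xy\max\{x,y\}\bigr)^{1/3}.
\]
A point $p\in\Gamma_i$ is \emph{$i$-bad} if $0<\delta(p,p')<\gamma2^{-j}$ for some level $j\le i$ and some $p'\in\Gamma_j$. A cell of level $i$ is \emph{good} if none of its four corners is $i$-bad.

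\begin{lemma}\label{lem:good}
At least half of the cells of each level are good.
\end{lemma}

\begin{proof}
For $\varrho>0$, the number of integer pairs $1\le y\le x$ with $x^2y<\varrho^3$ is at most $\sum_{1\le y<\varrho}\varrho^{3/2}y^{-1/2}\le2\varrho^2$. Allow for the exchange of coordinates and for signs, and take $\varrho=\gamma2^{i-j}$. Since $\Gamma_j\subseteq\Gamma_i$, each $p'\in\Gamma_j$ makes at most $16\gamma^24^{i-j}$ points $i$-bad. As $j\ge2$, we have $|\Gamma_j|\le2\cdot4^j$. So there are at most $32t\gamma^24^i=4^i/8$ points that are $i$-bad, and each is a corner of at most four cells of level $i$.
\end{proof}

Let $P$ be the set of corners of good cells. For $p\in P$, let $i(p)$ be the least level of a good cell with corner $p$, and put $\lambda(p)=\gamma2^{-i(p)}$. A sequence of points is \emph{increasing} if both coordinates strictly increase along it.

\begin{lemma}\label{lem:strip}
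If $p_1,\dots,p_g$ is an increasing sequence in $P$ contained in a horizontal or vertical strip of width $\varepsilon$, then $\sum_l\lambda(p_l)\le2^{-t}+2\varepsilon^{1/3}$.
\end{lemma}

\begin{proof}
Let $p,p'\in P$ differ in both coordinates, with $i(p')\le i(p)$. Since $p$ is not $i(p)$-bad, we have $\delta(p,p')\ge\lambda(p')=\max\{\lambda(p),\lambda(p')\}$. Writing $(x_l,y_l)=p_{l+1}-p_l$, we obtain
\[
\sum_{l<g}\lambda(p_l)\le\sum_{l<g}\bigl(x_l^{2/3}y_l^{1/3}+x_l^{1/3}y_l^{2/3}\bigr)\le X^{2/3}Y^{1/3}+X^{1/3}Y^{2/3}
\]
by H\"older's inequality, where $X=\sum x_l$ and $Y=\sum y_l$. Both $X$ and $Y$ are at most $1$, and one is at most $\varepsilon$. Finally, $\lambda(p_g)\le2^{-t}$.
\end{proof}

\subsection{Blocks and interlaced sets}

Let $K=2^h$. For each power of two $s$ with $R\le s\le K/4$ and each multiple $z$ of $4s$ in $[0,K)$, call
\[
[z,z+s]\times[z+2s,z+3s]
\]
a \emph{block of side $s$}. Blocks are pairwise disjoint, because $[z,z+4s)$ is the smallest half-open dyadic interval containing both coordinates of any point of the block.

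Scale and translate the unit square onto each block, together with $P$ and the good cells. The copies keep their levels and their values of $i(p)$ and $\lambda(p)$. Let $\mathcal P$ be the resulting set of points and $\mathcal Q$ the set of good cells. In a block of side $s$, the coordinates of the points are multiples of the integer $s/R$, and a cell $Q$ of level $i$ has $\side(Q)=s2^{-i}$.

A subset of $\mathcal P$ is \emph{interlaced} if its points $(a_l,b_l)$ can be ordered so that
\[
a_1<\dots<a_g<b_1<\dots<b_g.
\]

\begin{lemma}\label{lem:interlaced}
Every interlaced set has at most $3R$ points, and its values of $\lambda$ sum to at most $33$. There are at most $2^{10h}$ interlaced sets.
\end{lemma}

\begin{proof}
Consider a nonempty interlaced set. Each block that it meets has $a_g\in[z,z+4s)$. So it meets at most one block of each side, and that block is determined by $a_g$. Let $s_0$ be the smallest side that occurs, and let $(a^*,b^*)$ be a member in the block of side $s_0$. Then $b^*-a^*\le3s_0$, and every other member has a coordinate strictly between $a^*$ and $b^*$. All $2g$ coordinates are distinct multiples of $s_0/R$, so $g\le3R$.

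In blocks of side at least $4Rs_0=2^{2t+2}s_0$, coordinates are multiples of $4s_0$. So these blocks contain at most one member altogether. In the block of side $2^js_0$, where $0\le j\le2t+1$, the members split into two increasing sequences, each in a strip of width at most $3\cdot2^{-j}$ times the side. By Lemma~\ref{lem:strip}, the sum of $\lambda$ is at most
\[
2^{-t}+2\sum_{j=0}^{2t+1}\bigl(2^{-t}+2(3\cdot2^{-j})^{1/3}\bigr)\le(4t+5)2^{-t}+28\le33.
\]

Given $a_g$, the members are chosen among at most $h(R+1)^2\le h^3-1$ points. Hence the number of interlaced sets, including the empty one, is at most $K(h^3)^{3R}\le2^hh^{9\sqrt h}\le2^{10h}$, using $h\ge R^2\ge16$.
\end{proof}

\subsection{The graphs}

Let $B$ be the power of two with $h/\sqrt t\le B<2h/\sqrt t$, and put $\beta_i=B2^{-i}$. Since $B\ge R^2/\sqrt t\ge2R$, the numbers $\beta_i$ are positive integers for $i\le2t+1$.

For each $Q\in\mathcal Q$ of level $i$, choose independently and uniformly an integer $0\le x_Q<2^{\beta_{i+1}}$. Put $y_Q=2^{\beta_{i+1}}x_Q<2^{\beta_i}$. We form a multiset $\Pi$ of intervals as follows. Each good cell $Q=[a,a']\times[b,b']$ of level $i$ contributes
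\[
y_Q\text{ copies each of }[a,b),\ [a',b'),\qquad 2^{\beta_i}-y_Q\text{ copies each of }[a,b'),\ [a',b).
\]
The interval corresponding to $p\in\mathcal P$ has at most $4\sum_{i=i(p)}^{2t}2^{\beta_i}\le8\cdot2^{\beta_{i(p)}}$ copies.

Order $\Pi$ by inclusion, putting the copies of each interval in a linear order. The graph $G$ has as vertices the upward closed subsets of $\Pi$ whose intervals pairwise intersect. Two vertices are adjacent if they differ in one element.

\begin{lemma}\label{lem:graph}
The graph $G$ is median, and $d_G(S,S')=|S\triangle S'|$. It has dimension at most $3R$ and at most $2^{1075h}$ vertices.
\end{lemma}

\begin{proof}
Let $S,S'$ be vertices. A minimal element of $S\setminus S'$ is minimal in $S$, because $S'$ is upward closed. Deleting such elements one at a time leads from $S$ to $S\cap S'$, and likewise from $S'$. This proves the distance formula. By that formula, the only possible median of three vertices is the set of elements belonging to at least two of them. This set is upward closed, and any two of its elements lie together in one of the three vertices. So it is a vertex, and $G$ is median.

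The minimal elements of a vertex are copies of distinct, pairwise incomparable, pairwise intersecting intervals. Their points thus form an interlaced set. In a $g$-dimensional hypercube of $G$, a vertex of largest cardinality has $g$ smaller neighbors, and hence at least $g$ minimal elements. So $g\le3R$ by Lemma~\ref{lem:interlaced}.

A vertex is determined by its minimal elements. We have $\beta_{i(p)}=(B/\gamma)\lambda(p)\le32h\lambda(p)$. By Lemma~\ref{lem:interlaced}, the number of vertices is at most
\[
2^{10h}\cdot8^{3R}\cdot2^{33\cdot32h}\le2^{1075h}.\qedhere
\]
\end{proof}

For an integer $0\le u<K$, let $S_u$ be the set of elements of $\Pi$ containing $u$. It is a vertex of $G$.

\begin{lemma}\label{lem:read}
Let $Q=[a,a']\times[b,b']\in\mathcal Q$, and let $u\in[a,a')$ and $v\in[b,b')$ be integers. Then $x_Q$ is a function of $d_G(S_u,S_v)$, and this function does not depend on the random choices.
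\end{lemma}

\begin{proof}
For $u<v$ and an interval $J$, let $\chi_J=1$ if $J$ contains exactly one of $u,v$, and $\chi_J=0$ otherwise. Then $d_G(S_u,S_v)=\sum_{J\in\Pi}\chi_J$. For any $a<a'<b<b'$, a check of cases gives
\[
\chi_{[a,b)}+\chi_{[a',b')}-\chi_{[a,b')}-\chi_{[a',b)}=
\begin{cases}2&\text{if }(u,v)\in[a,a')\times[b,b'),\\0&\text{otherwise.}\end{cases}
\]
Hence $d_G(S_u,S_v)$ is a number independent of the random choices, plus twice the sum of $y_Q$ over the good cells whose half-open version contains $(u,v)$. These cells lie in one block and have distinct levels. The term of level $i$ occupies only the binary digits $\beta_{i+1},\dots,\beta_i-1$. So every term can be read from the sum.
\end{proof}

\subsection{The information in the labels}\label{sec:entropy}

Fix a labeling of each of the graphs above by the given scheme. The labels $\LD(S_u)$ are then random variables, each of Shannon entropy at most $L+1$.

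\begin{lemma}\label{lem:entropy}
We have $K(L+1)\ge\sum_{Q\in\mathcal Q}\side(Q)\,H(x_Q)$.
\end{lemma}

\begin{proof}
For $0\le j\le h$, let $\mathbf x_j$ be the tuple of all $x_Q$ with $\side(Q)\ge2^j$. For $0\le f<2^j$, let $\Lambda_{j,f}$ be the tuple of labels $\LD(S_u)$ with $u\equiv f\pmod{2^j}$. Every half-open interval of length at least $2^j$ in $[0,K)$ contains such a $u$. So $\Lambda_{j,f}$ determines $\mathbf x_j$, by Lemma~\ref{lem:read}.

Put $F_j=\sum_{f<2^j}H(\Lambda_{j,f}\mid\mathbf x_j)$. The tuple $\Lambda_{j,f}$ consists of $\Lambda_{j+1,f}$ and $\Lambda_{j+1,f+2^j}$. Subadditivity and the chain rule give
\[
F_{j+1}\ge\sum_{f<2^j}H(\Lambda_{j,f}\mid\mathbf x_{j+1})
=\sum_{f<2^j}\bigl(H(\mathbf x_j\mid\mathbf x_{j+1})+H(\Lambda_{j,f}\mid\mathbf x_j)\bigr)
=F_j+2^j\!\!\sum_{\side(Q)=2^j}\!\!H(x_Q).
\]
Sum over $0\le j<h$, and use $F_0\ge0$ and $F_h\le K(L+1)$.
\end{proof}

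\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:good}, the good cells of level $i$ in a block of side $s$ contribute at least
\[
\tfrac12\,4^i\cdot s2^{-i}\cdot B2^{-i-1}=sB/4
\]
to the sum in Lemma~\ref{lem:entropy}. There are $t$ levels, $K/(4s)$ blocks of side $s$, and $h-2t-1\ge h/2$ values of $s$. Therefore $L+1\ge htB/32\ge h^2\sqrt t/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $d$ is below a fixed constant, the assertion follows from the $\Omega(\log^2n)$ bound for trees \cite{GPPR}. Otherwise take $h=\lfloor(\log n)/1075\rfloor$ and $t=\lfloor(\log d)/8\rfloor$. Since $d$ is large and $d\le\log n$, we have $t\ge1$, $3R\le3d^{1/4}\le d$, and $R^2\le\sqrt d\le h$. Adding pendant vertices to a median graph with at least one edge preserves medianity, dimension, and existing distances. So a scheme for exactly $n$ vertices yields one for at most $n$ vertices, and Proposition~\ref{prop:lower} applies.
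\end{proof}

\section{Routing labeling schemes for median graphs}

The paper \cite{CLR} also gives routing labels of $O(\log^3n)$ bits in the cube-free case. In this problem the edges at each vertex $u$ carry distinct \emph{ports} $1,\dots,\deg(u)$. From the labels of $u$ and $v$, the decoder must return the port at $u$ of an edge on a shortest path to $v$. When ports are given with the graph, Theorem~\ref{thm:upper} has no analogue for routing.

\begin{proposition}
If ports cannot be chosen by the encoder, then for infinitely many $n$, routing labels for median graphs with $n$ vertices need $2^{\Omega(\sqrt{\log n})}$ bits.
\end{proposition}

\begin{proof}
Let $m=4^k$, and let $G$ be the Cartesian product of $2k$ stars, each with center $*$ and with the field $\mathbb F_m$ as its set of leaves. This graph is median and has $n=(m+1)^{2k}=2^{\Theta(k^2)}$ vertices. Fix distinct $z_1,\dots,z_{2k}\in\mathbb F_m$. The \emph{targets} are the $m^{k+1}$ vertices $(f(z_1),\dots,f(z_{2k}))$, where $f$ is a polynomial of degree at most $k$. The \emph{sources} are the vertices with exactly $k$ coordinates equal to $*$. Their number $\sigma=\binom{2k}km^k$ lies between $m^{k+1}/(2k+1)$ and $m^{k+1}$.

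Exactly $m$ targets agree with a source $u$ on its $k$ field coordinates, and any two of them differ in all other coordinates. Each has $k$ correct first edges at $u$, and these $m$ sets of edges are disjoint. Number the $\Delta=km+k$ edges at each source uniformly and independently. A fixed list of $m$ answers at $u$ is correct with probability at most $k^m(\Delta-m)!/\Delta!\le(e/m)^m$. So a fixed assignment of labels to sources and targets is correct with probability at most $(e/m)^{m\sigma}$.

With labels of at most $L$ bits, there are at most $2^{2(L+1)m^{k+1}}$ assignments, and some assignment is correct for each numbering. Hence $L+1\ge m\log(m/e)/(4k+2)=\Omega(4^k)$.
\end{proof}

\section{Conclusion}

Chains of halfspaces give labels of optimal order for median graphs of any fixed dimension, and labels within a factor $O(\sqrt{\log\log n})$ of optimal for all median graphs. Both bounds come from the same $\Theta(\log d)$ scales of precision. The scheme pays $O(\log^2n)$ bits for each scale, while in the lower bound each scale forces $\Omega(\log^2n/\sqrt{\log d})$ bits. We were not able to close this gap.

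\begin{question}
Do median graphs of dimension $d$ require labels of $\Omega(\log^2n\cdot\log(2d))$ bits?
\end{question}

\begin{question}
For fixed dimension, can labels of $O(\log^2n)$ bits be constructed in $O(n\log n)$ time and decoded in constant time?
\end{question}

\end{document}
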